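\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Alg}{\textbf{Algorithm~M$'$}}

\begin{document}

\title[A Simple Exact Sampler for Max-Stable and Related Fields]{On a Simple Exact Sampler for Max-Stable and Related Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
\[
M(t)=\sup_{n\ge1}\big\{-\log A_n+X_n(t)\big\},\qquad t\in T,
\]
be built from iid centered Gaussian fields $X_n$ and an independent renewal sequence $(A_n)$. Liu, Blanchet, Dieker and Mikosch showed that $M$ can be sampled exactly at $d$ locations with cost $c(d)\,d^{o(1)}$ in every $L_p$ norm, where $c(d)$ is the cost of one Gaussian vector. We give a short proof based on a different sampler. The renewal steps and Gaussian vectors are grouped into batches, and one likelihood ratio controls each batch. The last batch that may escape this control has a Poisson index, which is drawn in advance. We also make explicit a moment condition on the renewal steps, without which the original statement is false.
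\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X_1,X_2,\ldots$ be independent copies of a centered Gaussian field $X$ on $T\subseteq\mathbb R^m$, let $(A_n)$ be an independent renewal sequence, and let $\mu:T\to\mathbb R$ be bounded. The problem is to draw an exact sample of
\begin{equation}\label{eq:M}
M(t)=\sup_{n\ge1}\big\{-\log A_n+X_n(t)+\mu(t)\big\}
\end{equation}
at given locations $t_1,\ldots,t_d\in T$.

The main theorem of Liu, Blanchet, Dieker and Mikosch \cite[Thm.~2.2]{LBDM} provides a sampler whose cost exceeds that of one Gaussian vector $(X(t_1),\ldots,X(t_d))$ by a factor growing more slowly than any power of $d$. For fractional Brownian motion on a regular grid in $[0,1]$, for instance, the total cost is $d^{1+o(1)}$. This paper gives a short, self-contained proof of that guarantee. The simplification comes from the construction: we replace Algorithm~M of \cite{LBDM} by a new algorithm with the same input and output. The separate results of \cite{LBDM} on tolerance enforced simulation are not considered.

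The motivating case is that of Poisson arrivals $(A_n)$. Then $M$ is max-stable \cite{Haan}, and \eqref{eq:M} includes the Brown--Resnick fields \cite{BR,KSH} used to model spatial extremes.

Several other exact methods are available in the Poisson case; see \cite{OS} for a survey. Schlather's stopping rule \cite{Sch} is exact for bounded spectral functions. The methods of Dieker and Mikosch \cite{DM} and of Dombry, Engelke and Oesting \cite{DEO} use on average at least $d$ Gaussian vectors. The normalized representation of \cite{OSZ} needs few spectral functions, but these are hard to sample; rejection methods for them are developed in \cite{OSS}.

The proof in \cite{LBDM} rests on two record-breaking procedures. One follows a random walk through its upcrossings and downcrossings until a last passage time. The other locates, one after another, the Gaussian vectors that exceed a logarithmic barrier. Their analysis requires moments of first passage times, a tailored proposal law for the gaps between records, Gaussian tail estimates, and bounds on random sums.

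Our method does not search for records. We cut the sequence into independent batches and call a batch good if a certain likelihood ratio is not too large. This one condition bounds the renewal steps from below and the Gaussian vectors from above. The law of each batch is then split into two parts with \emph{prescribed} weights, the first part being carried by good batches. Since we choose the weights, we can arrange that the last batch drawn from the second part has a Poisson index. The truncation point is therefore known at the outset, and its moments can be read off from a formula.

Several ingredients are borrowed. The comparison of late terms in \eqref{eq:M} with the first term, and the use of a mixture over locations in place of a union bound, come from \cite{LBDM}. Accepting a tilted sample according to its likelihood ratio goes back to Ensor and Glynn \cite{EG} and Blanchet and Sigman \cite{BS}. Batches of geometrically growing length with a randomly drawn index appear in Blanchet and Wallwater \cite{BW}, and mixtures of Gaussian mean shifts appear in \cite{DM,DEO,OSS}. Splitting a law with the help of an auxiliary coin is classical \cite{Num} and is a standard tool of perfect simulation \cite{CFF}. No result of these papers is used in the proof.

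Section~\ref{sec:main} states the theorem. Section~\ref{sec:blocks} defines the batches and truncates the supremum, and Section~\ref{sec:sampling} shows how to sample the batches. Section~\ref{sec:final} assembles the algorithm and bounds its cost.

\section{Main Result}\label{sec:main}

Write $A_n=\tau_1+\cdots+\tau_n$, where the steps $\tau_n$ are iid and positive. The assumptions on the renewal sequence are those of \cite{LBDM}.
\begin{enumerate}
\item[A1)] For each $\gamma\in(0,\E\tau_1)$, the equation $\E[e^{\theta(\gamma-\tau_1)}]=1$ has a root $\theta>0$.
\item[A2)] Steps can be drawn from their nominal law and from the tilted law $e^{\theta(\gamma-s)}\,\P(\tau_1\in ds)$.
\end{enumerate}
We fix one such pair $(\gamma,\theta)$. The assumptions on the Gaussian field are also unchanged.
\begin{enumerate}
\item[B1)] $\E[X(t)]=0$ for all $t\in T$.
\item[B2)] $\E[\exp(p\sup_{t\in T}X(t))]<\infty$ for all $p\ge1$.
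\end{enumerate}
Let $\sigma^2(t)=\mathrm{Var}(X(t))$. Since $e^{\sigma^2(t)/2}=\E[e^{X(t)}]$, B2) lets us fix $\sigma>0$ with $\sigma(t)\le\sigma$ for all $t\in T$.

Drawing $(X(t_1),\ldots,X(t_d))$ takes $c(d)\ge d$ operations. An arithmetic operation, a comparison, an evaluation of $\exp$ or $\log$, the drawing of a uniform variable or of a step, and the retrieval of a covariance or a value of $\mu$ each count as one operation. The algorithm of \cite{LBDM} uses all of these as well.

Our sampler, \Alg, is given in Section~\ref{sec:final}. Like Algorithm~M, it has a tuning parameter $a$, which we fix in $(0,1)$.

\begin{theorem}\label{thm:main}
Under {\rm A1), A2), B1)} and {\rm B2)}, \Alg{} terminates almost surely and returns an exact sample of $(M(t_1),\ldots,M(t_d))$. For every $p\ge1$, with $q=p/(1-a)$, its number $R$ of operations satisfies
\begin{equation}\label{eq:main}
\E[R^p]\le K\,\big(1+\E[\tau_1^q]\big)\,c(d)^p\,\exp\big(q\sigma\sqrt{2\log d}\,\big),
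\end{equation}
where $K<\infty$ depends neither on $d$ nor on the locations. In particular, if $\E[\tau_1^q]<\infty$, then
\[
\E[R^p]=o\big(d^\epsilon c(d)^p\big)\qquad\text{for every }\epsilon>0.
\]
This holds for all $p\ge1$ when $\tau_1$ has all moments, as in the max-stable case.
\end{theorem}

\begin{remark}\label{rem:moment}
The condition $\E[\tau_1^q]<\infty$ is not stated in \cite[Thm.~2.2]{LBDM}, but that theorem is false without it. By \cite[(3.2)]{LBDM}, Algorithm~M with parameters $a<1$, $\gamma$ and $C'$ draws at least $N_a$ Gaussian vectors, where
\[
N_a+1\ge\big(\tau_1e^{C'-X_1(t_1)}/\gamma\big)^{1/(1-a)}.
\]
As $\tau_1$ and $X_1$ are independent, its cost has an infinite $p$-th moment, for every $d$, whenever $\E[\tau_1^q]=\infty$. (In \cite[Sec.~6.1]{LBDM}, $(\E A_1)^q$ appears in place of $\E[A_1^q]$.) So for each $p$ and $a$, Theorem~\ref{thm:main} covers every case in which the original bound is true.

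For a counterexample, take $p=2$ and $\P(\tau_1>s)=(1+s)^{-2}$. For $0<\gamma<1=\E\tau_1$, the map $\theta\mapsto\E[e^{\theta(\gamma-\tau_1)}]$ starts at $1$ with negative slope and tends to infinity, so A1) holds. Inversion and rejection give A2). However, $\E[\tau_1^2]=\infty$. The variant $a=1$ of \cite[Sec.~6.2]{LBDM} also fails here, since it starts by drawing $n_0\ge e^{-C'}\ge\tau_1e^{-X_1(t_1)}/\gamma$ vectors. We make no claim about other samplers for such heavy-tailed steps.
\end{remark}

\section{Building Blocks For the Algorithm}\label{sec:blocks}

From now on $X_n$ stands for the vector $(X_n(t_i))_{i\le d}$, and $\underline X_1=\min_iX_1(t_i)$. Let $F$ be the distribution function of the Poisson law with mean one. For $j\ge1$, define
\begin{equation}\label{eq:delta}
\delta_j=1-\frac{F(j-1)}{F(j)}=\frac{1/j!}{\sum_{k=0}^j1/k!}\in\Big[\frac1{e\,j!},\frac12\Big]
\end{equation}
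and
\[
m_j=\Big\lceil\frac{e^j+\theta^{-1}\log(2/\delta_j)}{\gamma}\Big\rceil,\qquad
u_j=\sigma\sqrt{2\log(2dm_j/\delta_j)},\qquad
\lambda_j=\frac{u_j}{\sigma^2}.
\]
Since $\log(1/\delta_j)\le1+j\log j$, we have $m_j=O(e^j)$ and $\log(2m_j/\delta_j)=o(j^2)$. Using $\sqrt{x+y}\le\sqrt x+\sqrt y$, we can therefore fix a constant $C$, free of $d$, such that
\begin{equation}\label{eq:C}
u_j\le\sigma\sqrt{2\log d}+aj+C\qquad\text{for all }j\ge1.
\end{equation}
An explicit value is given in Section~\ref{sec:param}.

Divide the positive integers into consecutive intervals $I_0=\{1\},I_1,I_2,\ldots$ with $|I_j|=m_j$ for $j\ge1$. The $j$-th \emph{batch} is $\xi_j=(\tau_n,X_n)_{n\in I_j}$, and $P_j$ denotes its law. The batches are independent. For $j\ge1$, put
\begin{equation}\label{eq:L}
L_j=\frac12\,e^{\theta\sum_{n\in I_j}(\gamma-\tau_n)}
+\frac1{2dm_j}\sum_{n\in I_j}\sum_{i=1}^de^{\lambda_jX_n(t_i)-\lambda_j^2\sigma^2(t_i)/2}.
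\end{equation}
Each exponential has mean one, so $L_j$ is a probability density with respect to $P_j$. Call the $j$-th batch \emph{good} if $\delta_jL_j\le1$.

In a good batch every term of \eqref{eq:L} is at most $1/\delta_j$. For the first term this says $\sum_{n\in I_j}\tau_n\ge\gamma m_j-\theta^{-1}\log(2/\delta_j)$. For the others it gives
\[
\lambda_jX_n(t_i)\le\lambda_j^2\sigma^2/2+\log(2dm_j/\delta_j)=\lambda_ju_j.
\]
Hence a good batch satisfies
\begin{equation}\label{eq:good}
\sum_{n\in I_j}\tau_n\ge e^j\qquad\text{and}\qquad\max_{n\in I_j,\,i\le d}X_n(t_i)\le u_j.
\end{equation}

Suppose that all batches with index greater than some $J\ge0$ are good. Set
\begin{equation}\label{eq:N}
N=\max\big(J+1,\lfloor V\rfloor\big),\qquad
V=\frac{\sigma\sqrt{2\log d}+C+1+\log\tau_1-\underline X_1}{1-a}.
\end{equation}
Let $j>N$ and $n\in I_j$. Batches $j-1$ and $j$ are both good, so $A_n\ge e^{j-1}$ and $X_n(t_i)\le u_j$. By \eqref{eq:C} and $j>V$,
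\begin{align*}
-\log A_n+X_n(t_i)&\le\sigma\sqrt{2\log d}+C+1-(1-a)j\\
&\le-\log\tau_1+\underline X_1\le-\log A_1+X_1(t_i).
\end{align*}
Thus, for $i=1,\ldots,d$,
\begin{equation}\label{eq:trunc}
M(t_i)=\mu(t_i)+\max_{n\in I_0\cup\cdots\cup I_N}\big\{-\log A_n+X_n(t_i)\big\}.
\end{equation}
It remains to sample the batches jointly with such an index $J$.

\section{Sampling the Batches with a Last Exceptional Index}\label{sec:sampling}

All draws in the pseudocode use fresh, independent randomness.

\subsection{A single batch}

Let $Q_j$ be the law with density $L_j$ with respect to $P_j$. The first exponential in \eqref{eq:L} replaces the law of every step by the tilted law in A2). Each of the others shifts the mean of one Gaussian vector. Indeed, if $Y$ is centered Gaussian with a possibly singular covariance matrix $\Sigma$, whose $i$-th column is $\Sigma_i$, then
\[
\E\big[e^{s^\top Y}e^{\lambda Y_i-\lambda^2\Sigma_{ii}/2}\big]
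=e^{s^\top\Sigma s/2+\lambda s^\top\Sigma_i}
=\E\big[e^{s^\top(Y+\lambda\Sigma_i)}\big],\qquad s\in\mathbb R^d.
\]
So $Q_j$ is sampled by tossing a fair coin. On heads, draw the batch with tilted steps and nominal Gaussian vectors. On tails, draw it from $P_j$, choose $(n,i)$ uniformly in $I_j\times\{1,\ldots,d\}$, and add $\lambda_j\mathrm{Cov}(X(\cdot),X(t_i))$ to $X_n$.

We use two sampling functions.

\medskip
\noindent\textbf{Function} \textsc{SampleGood}$(j)$

Step 1: Repeat $\xi\gets$ sample from $P_j$ until $\delta_jL_j(\xi)\le1$

Step 2: Return $\xi$

\medskip
\noindent\textbf{Function} \textsc{SampleExceptional}$(j)$

Step 1: $\xi\gets$ sample from $Q_j$, \ $U\gets$ sample uniformly from $(0,1)$

Step 2: If $1<\delta_jL_j(\xi)\le1/U$, return $\xi$

Step 3: Else return \textsc{SampleGood}$(j)$

\medskip
By Markov's inequality, each trial in \textsc{SampleGood} succeeds with probability at least $1-\delta_j\ge1/2$. Let $P_j^0$ and $P_j^1$ be the laws of the outputs of \textsc{SampleGood}$(j)$ and \textsc{SampleExceptional}$(j)$.

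\begin{lemma}\label{lem:split}
For every $j\ge1$, we have $P_j=(1-\delta_j)P_j^0+\delta_jP_j^1$.
\end{lemma}

\begin{proof}
If $B$ is a measurable set containing no good batch, then $P_j^0(B)=0$ and
\[
\delta_jP_j^1(B)=\delta_j\int_B\frac{1}{\delta_jL_j}\,dQ_j=P_j(B).
\]
So the two sides agree outside the set of good batches. On that set, $P_j^0$ and $P_j^1$ are both constant multiples of $P_j$, because good outputs come only from \textsc{SampleGood}. Both sides have total mass one, so they agree there too.
\end{proof}

\subsection{The full sequence}

The weights \eqref{eq:delta} were chosen for the following result.

\begin{proposition}\label{prop:seq}
Let $J$ be Poisson with mean one. Given $J$, let $\xi_1,\xi_2,\ldots$ be independent, with $\xi_j$ drawn from $P_j$ if $j<J$, from $P_j^1$ if $j=J$, and from $P_j^0$ if $j>J$. Then, unconditionally, $\xi_1,\xi_2,\ldots$ are independent with laws $P_1,P_2,\ldots$.
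\end{proposition}

\begin{proof}
We construct $(J,\xi_1,\xi_2,\ldots)$ in another way. Take independent pairs $(\beta_j,\xi_j)$, $j\ge1$, where $\beta_j$ is Bernoulli with mean $\delta_j$ and, given $\beta_j$, the batch $\xi_j$ has law $P_j^{\beta_j}$. By Lemma~\ref{lem:split}, the $\xi_j$ are independent with laws $P_j$. Let $J=\sup\{j:\beta_j=1\}$, with $\sup\emptyset=0$. Then
\[
\P(J\le k)=\prod_{j>k}\frac{F(j-1)}{F(j)}=F(k),\qquad k\ge0,
\]
so $J$ is Poisson with mean one. The event $\{J=k\}$ prescribes $\beta_j=0$ for $j>k$, prescribes $\beta_k=1$ if $k\ge1$, and does not involve the pairs with $j<k$. Given this event, the batches are therefore independent with the laws in the statement.
\end{proof}

\section{Final Algorithm and Proof of Theorem~\ref{thm:main}}\label{sec:final}

\noindent\Alg\textbf{: Samples} $(M(t_1),\ldots,M(t_d))$

Step 1: Sample $(\tau_1,X_1)$ from $P_0$, and $J$ from the Poisson law with mean one

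Step 2: Compute $N$ from \eqref{eq:N}

Step 3: For $j=1,\ldots,N$

Step 4: \qquad If $j<J$: $\xi_j\gets$ sample from $P_j$

Step 5: \qquad If $j=J$: $\xi_j\gets$ \textsc{SampleExceptional}$(j)$

Step 6: \qquad If $j>J$: $\xi_j\gets$ \textsc{SampleGood}$(j)$

Step 7: EndFor

Step 8: Return the right-hand side of \eqref{eq:trunc} for $i=1,\ldots,d$

\medskip
The algorithm terminates almost surely, since $N$ is finite and so is each rejection loop. To see that it is exact, imagine Steps 4--6 carried out for every $j\ge1$. The resulting batches are independent of $(\tau_1,X_1)$, so by Proposition~\ref{prop:seq} the whole sequence $(\tau_n,X_n)_{n\ge1}$ has its nominal law. All batches with index greater than $J$ are good. By \eqref{eq:trunc}, the output is the field \eqref{eq:M} of this sequence at $t_1,\ldots,t_d$.

\subsection{Computational complexity}

Below, implied constants and $K_1$ depend neither on $j$, nor on $d$, nor on the locations.

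Call a draw from $P_j$ or $Q_j$, together with an evaluation of $L_j$, a \emph{trial}. Since $m_j=O(e^j)$ and $c(d)\ge d$, a trial costs $O(e^jc(d))$ operations. Drawing $J$ by inversion, computing $N$ and the constants $\delta_j,m_j,\lambda_j$ for $j\le N$, and forming the output cost $O(e^Nc(d))$ in total.

Condition on $(J,\tau_1,X_1)$, which fixes $N$. The number of trials for each batch is then stochastically at most one plus a geometric variable with success probability $1/2$, so its $L_p$ norm is bounded by a constant. Minkowski's inequality gives
\begin{equation}\label{eq:cost}
\E[R^p\mid J,\tau_1,X_1]^{1/p}=O\Big(c(d)\sum_{j=0}^Ne^j\Big)\le K_1\,c(d)\,e^N.
\end{equation}
By \eqref{eq:N}, $e^{pN}\le e^{p(J+1)}+e^{pV}$. Since $J$ is Poisson and $\tau_1$ is independent of $X_1$,
\[
\E[e^{pN}]\le e^{p+e^p-1}+e^{q(C+1)}\,e^{q\sigma\sqrt{2\log d}}\;\E[\tau_1^q]\;\E[e^{-q\underline X_1}].
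\]
The fields $X$ and $-X$ have the same law, so the last factor is at most $\E[\exp(q\sup_{t\in T}X(t))]$, which is finite by B2). Raising \eqref{eq:cost} to the power $p$ and taking expectations yields \eqref{eq:main}. Finally, $\exp(q\sigma\sqrt{2\log d})=o(d^\epsilon)$ for every $\epsilon>0$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Choosing $C$ and $\gamma$}\label{sec:param}

The proof works with any constant satisfying \eqref{eq:C}. For an explicit one, let $\kappa=1+(1+1/\theta)/\gamma$. From $\log(2/\delta_j)\le2+j\log j\le e^j$ we get $m_j\le\kappa e^j$, and then $\log(2m_j/\delta_j)\le\log\kappa+3j^{3/2}$. Young's inequality gives $\sigma\sqrt6\,j^{3/4}\le aj+4\sigma^4/a^3$. So one may take
\[
C=\sigma\sqrt{2\log\kappa}+4\sigma^4/a^3.
\]
We have not tried to optimize this value for practical use.

It is observed in \cite[Remark~3.1]{LBDM}, by truncating and discretizing the steps, that A1) and A2) are inessential as long as nominal steps can be drawn. Here this is immediate, because we only used one pair of positive numbers with $\E[e^{\theta(\gamma-\tau_1)}]=1$. For any positive $\tau_1$, one such pair is $\theta=1$ and $\gamma=-\log\E[e^{-\tau_1}]$. A tilted step is obtained by accepting a nominal step $\tau$ with probability $e^{-\tau}$. The number of attempts is geometric with mean $e^\gamma$, so Minkowski's inequality again gives \eqref{eq:cost}.

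\end{document}
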